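\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\ensuremath{\square}\medskip}
\newcommand{\pf}{\noindent{\sl Proof}.\ }
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}

\title{Schottky's Conjecture for Field Emitters of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conducting protrusion on a flat cathode multiplies the applied electric field at its apex by a factor that depends on its shape. Schottky's conjecture asserts that the factors multiply when a small protrusion stands on a large one. We prove the conjecture in three dimensions for arbitrary shapes. The error bound is uniform in the shape of the small protrusion, and the large one is only required to have a finite factor. For axially symmetric protrusions without overhang, we show that the product is a strict upper bound at every ratio of sizes, and we bound the error from both sides. The upper bound fails without symmetry. We also prove Biswas's corrected form of the conjecture in the limit of slender protrusions, and find the separation of scales that is needed when the number of stages is unbounded.
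\end{abstract}

MSC-class: 31B05, 35J25, 78A30

\section{Introduction}

This paper is about the electric field at the tip of a conductor built in stages. One protrusion, the \emph{base}, stands on a flat cathode, and a second one, the \emph{crown}, stands on top of the base. Placed alone on the cathode, they would multiply the applied field at their tips by factors $\gamma_1$ and $\gamma_2$. Schottky's conjecture, which goes back to 1923 \cite{S}, states that the factor $\gamma$ of the compound body is close to $\gamma_1\gamma_2$ when the crown is much smaller than the base. We prove this for three-dimensional bodies of arbitrary shape, and we identify the error. For an axially symmetric crown without overhang, $\gamma$ is always smaller than $\gamma_1\gamma_2$. Unless the crown is much wider than it is tall, the relative loss is comparable to the relative drop of the field of the base over the height of the crown.

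The current emitted by a cold cathode depends exponentially on the local field, and the product rule is the usual tool for estimating this field on emitters with several length scales. We refer to the review by de Assis, Dall'Agnol and Forbes \cite{ADF}.

The proofs in this literature use the Schwarz--Christoffel formula and concern planar polygonal profiles. Miller, Lau and Booske \cite{MLB1,MLB2} treated one ridge on top of another. Marcelino, de Assis and de Castilho \cite{MAC} treated a triangle on a rectangle, and Marcelino \cite{M} treated any fixed number of rectangular stages, possibly ending in a triangle. Other shapes have been studied with point-charge models \cite{HJ} and finite elements \cite{ADF}. On the basis of computations, Biswas \cite{Bi} proposed a \emph{corrected Schottky conjecture}, in which $\gamma_1$ is replaced by the mean of the field of the base over the height of the crown. When a fixed smooth crown is shrunk by similarities on a fixed smooth base, the problem is of the type covered by compound asymptotic expansions \cite{MNP}. Such expansions depend on both shapes, and they say nothing about a given finite ratio of sizes.

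The estimates below hold at all ratios of sizes, need no smoothness, and have absolute constants. They therefore apply to crowns of unbounded aspect ratio and can be iterated over any number of stages. We know of no earlier estimates of this kind.

Write $x=(x',x_3)\in\RR^3$, $e=(0,0,1)$, $H=\{x_3>0\}$ and $\Pi=\p H$, and identify $\Pi$ with $\RR^2$. Open balls are denoted by $B(p,s)$, and $B_s=B(0,s)$. A compact set is \emph{regular} if it is not thin at any of its points. Finite unions of closed Lipschitz bodies are examples. An \emph{emitter} of height $h>0$ is a regular compact set $K\subset\{0\le x_3\le h\}$ that contains the point $he$, its \emph{apex}. Its potential in a unit applied field is the continuous function $u_K$ with
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\Delta u_K=0&\mbox{in }H\setminus K,\\
u_K=0&\mbox{on }K\cup\{x_3\le0\},\\
u_K-x_3\ \mbox{is bounded}&\mbox{in }H.
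\end{array}\right.
\end{equation}
The \emph{field enhancement factor} of $K$ is
$$\gamma(K)=\lim_{s\downarrow0}\frac{u_K((h+s)e)}{s}\in[1,\infty].$$
The limit always exists, see Section \ref{sec:mean}. For a hemisphere it equals $3$.

To describe two stages we put the origin at the apex of the base. The base $K_1$ is then an emitter of height $h_1$ translated by $-h_1e$, and its cathode is $\{x_3=-h_1\}$. The crown $K_2$ is an emitter of height $h$ standing on $\Pi$. Since the base may be curved, we also allow a \emph{joint} $J$, which is any regular compact subset of $\{-h_1\le x_3\le0\}$, possibly empty. The compound emitter is
$$K=K_1\cup J\cup K_2,$$
with apex $he$. Let $u_1$ and $u$ be the potentials of $K_1$ and $K$ over the cathode $\{x_3=-h_1\}$, and let $u_2$ be the potential of $K_2$ over the cathode $\Pi$. The corresponding factors are $\gamma_1$, $\gamma$ and $\gamma_2$. We assume $\gamma_2<\infty$; see Remark \ref{rem:sharp} for sharp tips. The size of the added part is
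$$r=\max\{|x|:x\in K_2\cup J\}\ge h.$$
The mean field of the base over a height $s$, and its relative drop when $\gamma_1<\infty$, are
$$m(s)=\frac{u_1(se)}{s},\qquad \delta(s)=1-\frac{m(s)}{\gamma_1}.$$
We have $0<\delta(s)<1$, and $\delta(s)\to0$ as $s\to0$. Throughout the paper, $C$ and $c$ are positive \emph{absolute} constants. We begin with two cases.

\begin{itemize}
\item[(A)] Arbitrary shapes: no further assumption is made.
\item[(B)] Axial symmetry without overhang: at least one of $K_1$, $K_2$ is invariant under rotations about the $x_3$-axis, and for some $w>0$,
$$K_2\subset\{|x'|\le w\}\quad\mbox{and}\quad\{y\in\Pi:|y|\le w\}\subset K.$$
For example, the crown may be a hemisphere, a hemispheroid, a rounded cone or a hemisphere on a post, and the base may be arbitrary.
\end{itemize}

\begin{thm}[Case A: Schottky's conjecture]\label{thm:A}
If $\gamma_1<\infty$, then
$$\Bigl|\frac{\gamma}{\gamma_1\gamma_2}-1\Bigr|\le C\int_1^\infty\frac{\delta(rs)}{s^2}\,ds.$$
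Consequently, for every base with a finite factor, $\gamma/(\gamma_1\gamma_2)\to1$ as $r\to0$, uniformly over all crowns and joints.
\end{thm}

\begin{thm}[Case B: Sign and size of the error]\label{thm:B}
In Case (B),
\begin{equation}\label{eq:B1}
\gamma\le\gamma_2\cdot\frac1h\int_0^hm(s)\,ds.
\end{equation}
If $\gamma_1<\infty$, then $\gamma<\gamma_1\gamma_2$, and more precisely
\begin{equation}\label{eq:B2}
\frac13\,\delta(h)\le1-\frac{\gamma}{\gamma_1\gamma_2}\le C\,\delta(r).
\end{equation}
\end{thm}

We shall see that $\delta(r)\le\frac32(r/h)^2\delta(h)$. Hence, along any sequence of emitters in Case (B) with $r/h$ bounded, the product rule is asymptotically exact \emph{if and only if} $\delta(h)\to0$. Proposition \ref{prop:ex} shows that $\gamma>\gamma_1\gamma_2$ can occur without symmetry, and that the order of the bound in Theorem \ref{thm:A} is then attained.

\subsubsection*{Crowns that are not small, and many stages}

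The next two cases allow the crown to be as tall as the base, or comparable to it in width.
\begin{itemize}
\item[(C)] A slender crown: $K_2\cup J\subset\{|x'|\le w,\ |x_3|\le h\}$ with $0<w\le h/2$.
\item[(D)] A crown on a flat top: $K_1$ is axially symmetric and contains the disk $\{y\in\Pi:|y|\le2R\}$, the joint is empty, and $K_2\subset\ol B_R$.
\end{itemize}

\begin{thm}[Cases A and C: The corrected conjecture]\label{thm:C}
For arbitrary shapes, even if $\gamma_1=\infty$,
\begin{equation}\label{eq:C1}
c\,\frac hr\,m(h)\,\gamma_2\le\gamma\le C\,m(h)\,\gamma_2.
\end{equation}
In Case (C),
\begin{equation}\label{eq:C2}
\Bigl|\frac{\gamma}{m(h)\gamma_2}-1\Bigr|\le\frac{C}{\log(h/w)}.
\end{equation}
\end{thm}

\begin{thm}[Case D: A low crown of any width]\label{thm:D}
In Case (D),
$$1-C\,\frac hR\le\frac{\gamma}{\gamma_1\gamma_2}<1.$$
\end{thm}

It was observed for rectilinear ridges in \cite{MLB2} that the product rule stays accurate for wide crowns as long as they are low. Theorem \ref{thm:D} proves this in three dimensions for every shape of the crown.

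\begin{thm}[Many stages]\label{thm:N}
Let $E_1,\dots,E_N$ be emitters and let $g_1=\gamma(E_1)<\infty$. Suppose that, for each $j<N$, the emitter $E_{j+1}$ is as in Case (B), with base $E_j$, a crown of finite factor $g_{j+1}$, and an added part of size $r_{j+1}$. Suppose also that $E_j\cup\{x_3\le0\}$ contains a closed ball of radius $R_j\ge r_{j+1}$ whose top point is the apex of $E_j$. Then
$$\exp\Bigl(-C\sum_{j<N}\frac{r_{j+1}}{R_j}\Bigr)\le\frac{\gamma(E_N)}{g_1\cdots g_N}\le1.$$
If $E_1$ is a hemisphere of radius $R_1$, and $E_{j+1}$ is the union of $E_j$ and the closed ball of radius $R_{j+1}\le R_j$ centered at its apex, then
$$3^N\exp\Bigl(-C\sum_{j<N}\frac{R_{j+1}}{R_j}\Bigr)\le\gamma(E_N)\le3^N\exp\Bigl(-c\sum_{j<N}\frac{R_{j+1}}{R_j}\Bigr).$$
\end{thm}

Thus an infinite tower of hemispheres obeys the product rule up to a constant independent of $N$ exactly when $\sum_jR_{j+1}/R_j<\infty$.

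The proofs compare the potential of the compound body with the potentials of its separate parts. Comparisons of this type, by the maximum principle, were used by Lim and Yun \cite{LY} for a small lump on one of two nearly touching planar inclusions. Here the plane $\Pi$ separates the parts. This gives an exact formula for $u/u_2$, and a reflection inequality that takes the place of boundary regularity. The resulting boundary Harnack estimate is of the kind known from Benedicks's work on Denjoy domains \cite{Be}, and we prove the version we need. The sign of the error comes from an explicit barrier made of two rings of dipoles.

Section 2 collects the estimates for a single conductor. Theorem \ref{thm:A} is proved in Section 3, Theorem \ref{thm:B} in Section 4, and the remaining theorems in Section 5.

\section{Preliminary}

We use classical potential theory as presented in \cite{AG}. The maximum principle is used in the following form. A subharmonic function on an open subset of a half-space is nonpositive if it is bounded above and has nonpositive upper limits at all finite boundary points. In particular, the solution of \eqref{eq:main} is unique and satisfies $(x_3-h)_+\le u_K\le(x_3)_+$. It is subharmonic in $\RR^3$. We also use the following consequence of Harnack's inequality: if $f\ge0$ is harmonic in $B(p,s)$, then
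\begin{equation}\label{eq:harnack}
f(x)\ge\frac{s-|x-p|}{4s}\,f(p),\qquad x\in B(p,s).
\end{equation}

\subsection{The mean field above the apex}\label{sec:mean}

Define a measure on $\Pi$ by
$$d\mu(y)=\frac{u_1(y)}{2\pi|y|^3}\,dy.$$
It is not zero, since $u_1(y)>0$ for large $|y|$. The function $u_1-x_3$ is bounded and harmonic in $H$, so the Poisson formula gives
\begin{equation}\label{eq:m}
m(s)=1+\int_\Pi\Bigl(1+\frac{s^2}{|y|^2}\Bigr)^{-3/2}d\mu(y),\qquad\gamma_1=1+\mu(\Pi).
\end{equation}
Thus $m$ is decreasing, and the limit that defines the factor of an emitter exists. For $0\le\theta\le1$ we have $1-\theta^2\le1-\theta^3\le\frac32(1-\theta^2)$. Hence, if $\gamma_1<\infty$,
\begin{equation}\label{eq:delta}
\int_\Pi\frac{s^2}{s^2+|y|^2}\,d\mu\le\gamma_1\delta(s)\le\frac32\int_\Pi\frac{s^2}{s^2+|y|^2}\,d\mu.
\end{equation}
This shows that $\delta>0$ and that $\delta(r)\le\frac32(r/h)^2\delta(h)$.

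\subsection{A conductor lying below a plane}

In this subsection $F$ is the union of an emitter and the closed half-space under its cathode, translated so that the apex is the origin. Thus $F\cap H=\emptyset$. Let $U$ be its potential. Let $G$ be the Green function of $-\Delta$ in $\RR^3\setminus F$, extended by zero. Then $0\le G(x,\xi)\le1/(4\pi|x-\xi|)$, and $G(x,\cdot)$ is continuous and subharmonic away from $x$. Write $\xi^*=(\xi',-\xi_3)$.

\begin{lem}\label{lem:refl}
Let $f=U$, or $f=G(x,\cdot)$ with $x\in\ol H\setminus F$. For every $s>0$,
\begin{equation}\label{eq:L1}
\int_{B_{2s}}f\,d\xi\le Cs^3f(se).
\end{equation}
If $f=U$, or if $|x|\ge2s$, then also
\begin{equation}\label{eq:sup}
\max_{\ol B_s}f\le Cf(se).
\end{equation}
\end{lem}

\pf Let $f=U$, or let $x\in H$. The function $f(\xi^*)-f(\xi)$ is subharmonic and bounded above in $H$, and it vanishes on $\Pi$. Hence $f(\xi^*)\le f(\xi)$ in $H$. By continuity in $x$, this also holds when $x\in\Pi\setminus F$. To prove \eqref{eq:L1} it is therefore enough, after scaling, to show that
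\begin{equation}\label{eq:super}
\int_{H\cap B_2}f\,d\xi\le Cf(e)
\end{equation}
for every nonnegative superharmonic function $f$ in $H$.

The Green function $G_H(\xi,\eta)$ of $H$ is comparable to $\xi_3\eta_3|\xi-\eta|^{-1}|\xi^*-\eta|^{-2}$. Let $q(\eta)=\int_{H\cap B_2}G_H(\xi,\eta)\,d\xi$. For $|\eta|\ge4$ we get $q(\eta)\le C\eta_3|\eta|^{-3}$. Also, $q$ is the Newtonian potential of a bounded, compactly supported density that is odd in $\xi_3$. So $q$ is Lipschitz and vanishes on $\Pi$, and $q(\eta)\le C\eta_3$. Altogether,
$$q(\eta)\le C\eta_3(1+|\eta|)^{-3}\le CG_H(e,\eta).$$
By Fubini's theorem, \eqref{eq:super} holds for all Green potentials in $H$. Every nonnegative superharmonic function is an increasing limit of such potentials, so \eqref{eq:super} follows.

Under the additional assumption, $f$ is subharmonic in $B_{2s}$. Then \eqref{eq:sup} follows from \eqref{eq:L1} and the mean value inequality.\qed

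\begin{lem}\label{lem:green}
If $s>0$ and $|x-se|\ge s/2$, then
$$G(x,se)\le\frac{C\,U(x)}{s\,U(se)}.$$
\end{lem}

\pf On $\p B(se,s/2)$ we have $G(\cdot,se)\le1/(2\pi s)$, and $U\ge U(se)/8$ by \eqref{eq:harnack}. Both functions vanish on $F$. Apply the maximum principle outside $F\cup\ol B(se,s/2)$.\qed

\begin{lem}\label{lem:bhp}
Let $V$ be continuous on $\ol B_s$, harmonic in $B_s\setminus F$, and zero on $F\cap\ol B_s$. Then
$$\frac{|V(te)|}{U(te)}\le\frac{C}{U(se)}\max_{\ol B_s}|V|,\qquad0<t\le\frac s2.$$
\end{lem}

\pf Put $x=te$ and
$$\phi(\xi)=|\xi-x|^2+6\int_{B_s}G(\xi,\eta)\,d\eta.$$
This function is harmonic in $B_s\setminus F$. It is at least $|\xi-x|^2$, which is at least $s^2/4$ on $\p B_s$. By the maximum principle, $|V(x)|\le4s^{-2}\phi(x)\max|V|$. By \eqref{eq:L1} and Lemma \ref{lem:green},
$$\phi(x)\le Cs^3G(x,se)\le Cs^2\,\frac{U(x)}{U(se)}.$$
This proves the lemma.\qed

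From now on $F=K_1\cup\{x_3\le-h_1\}$, and $G$ is the Green function of its complement. Lemmas \ref{lem:refl} and \ref{lem:green} then hold with $U=u_1$. Lemma \ref{lem:bhp} will be applied to the crown, in the following form. If $V$ is continuous on $\ol B(he,s)$, vanishes on $K_2\cup\{x_3\le0\}$, and is harmonic in the rest of the open ball, then
\begin{equation}\label{eq:bhp}
\frac{|V(te)|}{u_2(te)}\le\frac{C}{u_2((h+s)e)}\max_{\ol B(he,s)}|V|\le\frac Cs\max_{\ol B(he,s)}|V|,\qquad h<t\le h+\frac s2.
\end{equation}

\section{A crown of arbitrary shape}

\subsection{Representation of $u/u_2$}

Set
$$Q(t)=\frac{u(te)}{u_2(te)}\quad(t>h),\qquad v=u_1-u.$$
Then $Q(t)\to\gamma/\gamma_2$ as $t\downarrow h$. The function $v$ is bounded, and $0\le v\le u_1$ by the maximum principle.

Let $\omega^x$ be the harmonic measure of $H\setminus K_2$. Suppose that $\Phi$ is harmonic in $H$, is continuous in a neighborhood of $K_2$ in $\ol H$, and vanishes on $K_2\cap\Pi$. Define
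$$T\Phi(x)=\Phi(x)-\int_{K_2\cap H}\Phi\,d\omega^x,\qquad x\in H\setminus K_2,$$
and extend $T\Phi$ by zero to $K_2\cup\{x_3<0\}$. The integral is the bounded solution of the Dirichlet problem with the continuous data $\Phi$ on $K_2$ and $0$ on $\Pi$. We have $T[x_3]=u_2$. If $\Phi\ge0$, then $0\le T\Phi\le\Phi$ by the maximum principle.

For $y\in\Pi\setminus K_2$ and $t>h$, put
$$p_y(x)=\frac{x_3}{|x-y|^3},\qquad k_t(y)=\frac{Tp_y(te)}{u_2(te)}\ge0.$$
Let $\Phi=\frac1{2\pi}\int_{\Pi\setminus K_2}u(y)p_y\,dy$ be the Poisson integral of $u|_\Pi$. The functions $u-u_2$ and $T\Phi$ are bounded and harmonic in $H\setminus K_2$. Both equal $u$ on $\Pi$ and vanish on $K_2$, so they coincide. By Fubini's theorem,
\begin{equation}\label{eq:rep}
Q(t)=1+\frac1{2\pi}\int_{\Pi\setminus K_2}u(y)\,k_t(y)\,dy.
\end{equation}
If $u$ is replaced by $u_1$ and $k_t(y)$ by $|y|^{-3}$ on all of $\Pi$, the right side becomes $\gamma_1$. We now estimate the effect of each replacement.

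\subsection{Properties of $k_t$ and $v$}

\begin{lem}\label{lem:k}
Let $h<t\le5h/4$, and let $b_t=T[x_3x'](te)/u_2(te)\in\RR^2$.
\begin{itemize}
\item[(i)] For all $y\in\Pi\setminus K_2$, we have $k_t(y)\le C(|y|^2+h^2)^{-3/2}$.
\item[(ii)] We have $|b_t|\le Cr$, and for $|y|\ge4r$,
$$\Bigl|\,|y|^3k_t(y)-1-\frac{3\,b_t\cdot y}{|y|^2}\Bigr|\le\frac{Cr^2}{|y|^2}.$$
\end{itemize}
\end{lem}

\pf On $\ol B(he,h/2)$ we have $0\le Tp_y\le p_y\le Ch(|y|^2+h^2)^{-3/2}$. So (i) follows from \eqref{eq:bhp} with $s=h/2$.

For $|y|\ge4r$, Taylor's formula gives
$$|y|^3p_y(x)=x_3+\frac{3x_3\,x'\cdot y}{|y|^2}+\Theta(x),\qquad|\Theta|\le\frac{Cr^3}{|y|^2}\quad\mbox{on }\ol B_{2r}.$$
The functions $x_3x'$ and $\Theta$ are harmonic in $H$ and vanish on $\Pi\cap\ol B_{2r}$. Both $K_2$ and $\ol B(he,r)$ lie in $\ol B_{2r}$. Hence $|T[x_3x']|\le Cr^2$ and $|T\Theta|\le Cr^3/|y|^2$ on $\ol B(he,r)$. Now (ii) follows from \eqref{eq:bhp} with $s=r$.\qed

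The next lemma controls the screening of the base by the crown.

\begin{lem}\label{lem:v}
If $\gamma_1<\infty$, then
$$I:=\int_{\Pi\cap\{|y|\ge4r\}}\frac{v(y)}{|y|^3}\,dy\le C\gamma_1\delta(r).$$
\end{lem}

\pf The function $u$ is subharmonic in $\RR^3$, so $\sigma=\Delta u$ is a positive measure. Test it against a cutoff function that is supported in $B_{2r}$ and equals $1$ on $\ol B_r$. Using $u\le u_1$ and \eqref{eq:L1}, we get
$$\sigma(\ol B_r)\le Cr^{-2}\int_{B_{2r}}u_1\,d\xi\le Cr\,u_1(re).$$
In $\RR^3\setminus F$ the function $v$ is bounded and superharmonic, and it vanishes on the boundary. By the Riesz decomposition, it is the Green potential of the restriction of $\sigma$ to $\RR^3\setminus F$. This restriction is carried by $\ol B_r$. Applying \eqref{eq:sup} to $G(y,\cdot)$, we find
\begin{equation}\label{eq:vG}
v(y)\le Cr\,u_1(re)\,G(y,re),\qquad y\in\Pi,\ |y|\ge4r.
\end{equation}

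For $y\in\Pi$, the function $G(y,\cdot)$ is harmonic in $H$, continuous on $\ol H\setminus\{y\}$, and at most $1/(4\pi|\cdot-y|)$. It is therefore the Poisson integral of its boundary values:
\begin{equation}\label{eq:GP}
G(y,se)=\frac{s}{2\pi}\int_\Pi\frac{G(y,z)}{(|z|^2+s^2)^{3/2}}\,dz,\qquad s>0.
\end{equation}
Put $\rho(y)=(|y|^2+r^2)^{1/2}$. By \eqref{eq:vG}, \eqref{eq:GP} and the symmetry of $G$,
\begin{align*}
I&\le Cr^2u_1(re)\int_\Pi\int_\Pi\frac{G(y,z)}{\rho(y)^3\rho(z)^3}\,dz\,dy\\
&=2Cr^2u_1(re)\int_\Pi\frac1{\rho(y)^3}\int_{|z|\ge|y|}\frac{G(y,z)}{\rho(z)^3}\,dz\,dy.
\end{align*}
Fix $y$ and let $s=\rho(y)$. For $|z|\ge|y|$ we have $|z|^2+s^2\le2\rho(z)^2$. By \eqref{eq:GP} and Lemma \ref{lem:green}, the inner integral is at most
$$\frac Cs\,G(y,se)\le\frac{C\,u_1(y)}{s^2\,u_1(se)}.$$
Since $s\ge r$, \eqref{eq:sup} gives $u_1(re)\le Cu_1(se)$. Therefore
$$I\le C\int_\Pi\frac{r^2u_1(y)}{\rho(y)^5}\,dy\le C\int_\Pi\frac{r^2}{r^2+|y|^2}\,d\mu,$$
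and \eqref{eq:delta} finishes the proof.\qed

\begin{prop}\label{prop:exp}
If $\gamma_1<\infty$ and $h<t\le5h/4$, then
$$\Bigl|Q(t)-\gamma_1-3\,b_t\cdot\int_{|y|\ge4r}\frac{y}{|y|^2}\,d\mu\Bigr|\le C\gamma_1\delta(r).$$
\end{prop}

\pf By \eqref{eq:rep} and \eqref{eq:m},
\begin{align*}
Q(t)-\gamma_1={}&\frac1{2\pi}\int_{\{|y|<4r\}\setminus K_2}u\,k_t\,dy-\mu(\{|y|<4r\})\\
&-\frac1{2\pi}\int_{|y|\ge4r}v\,k_t\,dy+\int_{|y|\ge4r}\bigl(|y|^3k_t-1\bigr)\,d\mu.
\end{align*}
Lemma \ref{lem:k}(i) gives $k_t\le C|y|^{-3}$. So the first two terms are bounded by $C\mu(\{|y|<4r\})$, which is at most $C\gamma_1\delta(r)$ by \eqref{eq:delta}. The third term is handled by Lemma \ref{lem:v}. In the fourth we insert Lemma \ref{lem:k}(ii). Its remainder contributes at most $C\int_{|y|\ge4r}r^2|y|^{-2}d\mu\le C\gamma_1\delta(r)$.\qed

\subsection{Proof of Theorem \ref{thm:A}}

We have $|b_t|\le Cr$ and $r^2/(r^2+|y|^2)\le2r/(r+|y|)$. Proposition \ref{prop:exp} and \eqref{eq:delta} therefore give
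\begin{align*}
|Q(t)-\gamma_1|&\le C\int_\Pi\frac{r}{r+|y|}\,d\mu=Cr\int_r^\infty\int_\Pi\frac{d\mu}{(s+|y|)^2}\,ds\\
&\le C\gamma_1\,r\int_r^\infty\frac{\delta(s)}{s^2}\,ds.
\end{align*}
Letting $t\downarrow h$ proves the estimate. Its right side depends only on the base and on $r$, and tends to zero with $r$ by dominated convergence.\qed

\begin{rem}\label{rem:sharp}
Theorems \ref{thm:A}--\ref{thm:D} are all proved by estimating $Q(t)$ for $t$ close to $h$, and these estimates do not use $\gamma_2<\infty$. If $\gamma_2=\infty$, as for a conical tip, the theorems remain true with $\gamma/\gamma_2$ replaced by any limit point of $Q(t)$ as $t\downarrow h$. They then compare the strengths of the two singularities.
\end{rem}

\section{Axial symmetry}

\subsection{Circular means of $k_t$}

For $s>0$ let $f_s(x)$ be the mean of $|x-y|^{-3}$ over the circle $\{y\in\Pi:|y|=s\}$. The function $x_3f_s$ is positive and harmonic in $H$. The function $f_s$ decreases in $x_3$ on $H$, and $f_s(te)=(s^2+t^2)^{-3/2}$. When $t$ is large, $f_1$ does not attain its minimum over the cylinder $\{|x'|\le1,\ 0<x_3\le t\}$ at the point $te$. We correct this by adding a second ring.

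\begin{lem}\label{lem:ring}
Let $t>0$, $S=\sqrt{2(1+t^2)}$ and
$$f=f_1+t^2\,\frac{f_1(te)}{f_S(te)}\,f_S.$$
Then $f(x)\ge f(te)=(1+t^2)^{-1/2}$ whenever $|x'|\le1$ and $0<x_3\le t$.
\end{lem}

\pf We first show that, for $0\le\xi<1$,
\begin{equation}\label{eq:series}
\frac1{2\pi}\int_0^{2\pi}(1-\xi\cos\theta)^{-3/2}\,d\theta\ge\Bigl(1-\frac58\,\xi^2\Bigr)^{-3/2}.
\end{equation}
Both sides are power series in $\xi^2$ with positive coefficients and constant term $1$. The ratio of the coefficient of $\xi^{2n+2}$ to that of $\xi^{2n}$ is
$$\frac{(4n+3)(4n+5)}{16(n+1)^2}\ \mbox{ on the left},\qquad\frac{5(2n+3)}{16(n+1)}\ \mbox{ on the right}.$$
The first ratio exceeds the second by $(6n^2+7n)/(16(n+1)^2)\ge0$. This proves \eqref{eq:series}.

Let $x=(x',t)$ with $\rho=|x'|\le1$. Put $\tau=t^2$, $a=s^2+\tau$ and $A=a+\rho^2$. We apply \eqref{eq:series} with $\xi=2s\rho/A$, and then use $A\le a+1$:
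$$f_s(x)\ge\Bigl(A-\frac{5s^2\rho^2}{2A}\Bigr)^{-3/2}\ge a^{-3/2}(1-\beta_s\rho^2)^{-3/2},\qquad\beta_s=\frac1a\Bigl(\frac{5s^2}{2(a+1)}-1\Bigr).$$
By convexity, $f_s(x)\ge f_s(te)(1+\frac32\beta_s\rho^2)$. Consequently
$$f(x)\ge f(te)+\frac32\,f_1(te)\,(\beta_1+\tau\beta_S)\,\rho^2.$$
For the two radii in question,
$$\beta_1=\frac{1-2\tau}{2(1+\tau)(2+\tau)},\qquad\beta_S=\frac{2}{3(2+3\tau)}\ge\frac{2}{9(1+\tau)}.$$
Hence
$$\beta_1+\tau\beta_S\ge\frac{4\tau^2-10\tau+9}{18(1+\tau)(2+\tau)}>0.$$
Thus $f\ge f(te)$ on the top face of the cylinder. Since $f$ decreases in $x_3$, the same holds in the whole cylinder. Finally, $f(te)=(1+\tau)f_1(te)=(1+\tau)^{-1/2}$.\qed

\begin{lem}\label{lem:mean}
Let $K_2\subset\{|x'|\le w\}$, $s>w$ and $t>h$. The mean of $k_t$ over the circle $|y|=s$ is at most $s^{-3}(1+t^2/s^2)^{-1/2}$.
\end{lem}

\pf By scaling we may take $s=1$. The mean is then $T[x_3f_1](te)/u_2(te)$. Let $f$ be as in Lemma \ref{lem:ring}. We have $T[x_3f_S]\ge0$, and $f\ge f(te)$ on $K_2\cap H$. Therefore
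\begin{align*}
T[x_3f_1](te)\le T[x_3f](te)&=t\,f(te)-\int_{K_2\cap H}x_3f\,d\omega^{te}\\
&\le f(te)\Bigl(t-\int_{K_2\cap H}x_3\,d\omega^{te}\Bigr)=f(te)\,u_2(te).
\end{align*}
Since $f(te)=(1+t^2)^{-1/2}$, the lemma follows.\qed

\subsection{Proof of Theorem \ref{thm:B}}

In \eqref{eq:rep} we have $u(y)=0$ for $|y|\le w$, and $u\le u_1$ elsewhere. At least one of the functions $u_1|_\Pi$ and $k_t$ is radial. So the circular mean of their product is the product of their circular means, and Lemma \ref{lem:mean} gives
\begin{equation}\label{eq:QB}
Q(t)\le1+\int_\Pi\Bigl(1+\frac{h^2}{|y|^2}\Bigr)^{-1/2}d\mu,\qquad t>h.
\end{equation}
Since
$$\frac1h\int_0^h\Bigl(1+\frac{s^2}{|y|^2}\Bigr)^{-3/2}ds=\Bigl(1+\frac{h^2}{|y|^2}\Bigr)^{-1/2},$$
\eqref{eq:m} shows that the right side of \eqref{eq:QB} is $\frac1h\int_0^hm(s)\,ds$. This proves \eqref{eq:B1}.

Now let $\gamma_1<\infty$ and $\theta=(1+h^2/|y|^2)^{-1/2}$. By \eqref{eq:QB} and \eqref{eq:m},
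$$\gamma_1-Q(t)\ge\int_\Pi(1-\theta)\,d\mu\ge\frac13\int_\Pi(1-\theta^3)\,d\mu=\frac13\,\gamma_1\delta(h)>0.$$
This gives the first inequality in \eqref{eq:B2}. For the second, note that $b_t=0$ if $K_2$ is axially symmetric, and that $\int_{|y|\ge4r}y|y|^{-2}d\mu=0$ if $K_1$ is. In both cases Proposition \ref{prop:exp} gives $|Q(t)-\gamma_1|\le C\gamma_1\delta(r)$.\qed

\subsection{An example without symmetry}

\begin{prop}\label{prop:ex}
There are a base, flat near its apex, a crown $K_0$ and a number $\kappa>0$ with the following property. If $K_2=\epsilon K_0$ and $J=\emptyset$, then
$$\frac{\gamma}{\gamma_1\gamma_2}=1+\kappa\epsilon+O(\epsilon^2)\qquad\mbox{as }\epsilon\to0.$$
For this base, the bound in Theorem \ref{thm:A} is $O(\epsilon)$.
\end{prop}

\pf Let the base be an upright solid circular cylinder. The function $\p_3u_1$ is not constant on its open top face. Otherwise, unique continuation would make $u_1$ a multiple of $x_3$ in $H$, which contradicts $\mu\ne0$. Choose as the apex, and as the origin, a point of this face where the tangential gradient of $\p_3u_1$ is not zero. For small $|x'|$, the Poisson formula gives
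$$\p_3u_1(x',0)=1+\frac1{2\pi}\int_\Pi\frac{u_1(y)}{|x'-y|^3}\,dy.$$
The tangential gradient at the origin is thus $3\int y|y|^{-2}d\mu$. After a rotation, $\int y|y|^{-2}d\mu=(\alpha,0)$ with $\alpha>0$. Since $\mu$ vanishes near the origin, \eqref{eq:delta} gives $\delta(s)=O(s^2)$. Together with $\delta<1$, this proves the last assertion.

Let
$$K_0=\ol H\cap\bigl(\ol B_1\cup\ol B((-1,0,0),1/2)\bigr),$$
with apex $e$. First take $K_2=K_0$, and put $\Psi=x_1x_3(1-|x|^{-5})$. The function $T[x_1x_3]-\Psi$ is bounded and harmonic in $H\setminus K_0$, with boundary values $-\Psi$. These are zero on $\Pi$ and on the unit sphere, and positive on the rest of the boundary. So the function is positive, and by Hopf's lemma its $x_3$-derivative at $e$ is positive. Since $\Psi$ vanishes on the axis and $\gamma_2<\infty$, the first component of $b_t$ tends to some $b>0$ as $t\downarrow1$.

For $K_2=\epsilon K_0$, the corresponding limit is $\epsilon b$, and $r=3\epsilon/2$. Proposition \ref{prop:exp} now gives $\gamma/\gamma_2=\gamma_1+3\alpha b\,\epsilon+O(\epsilon^2)$.\qed

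\section{Crowns that are not small, and many stages}

In the next two proofs we choose a constant $M$ and write, in $\ol H$,
\begin{equation}\label{eq:split}
u-Mu_2=\Phi-W,\qquad\Phi=u_1-Mx_3,\qquad W=v-M(x_3-u_2).
\end{equation}
The function $W$ is bounded and harmonic in $H\setminus K_2$. It equals $\Phi$ on $K_2$ and $v$ on $\Pi$.

\subsection{Proof of Theorem \ref{thm:C}}

The upper bound in \eqref{eq:C1} follows from \eqref{eq:rep}, Lemma \ref{lem:k}(i), the inequality $u\le u_1$, and \eqref{eq:m}.

For the lower bound, let $C_0\ge1$ be the constant in \eqref{eq:sup} and put $z=2C_0re$. Then $\max_{\ol B_r}u_1\le C_0u_1(z)$. By the maximum principle, $v(x)\le(r/|x|)\max_{\ol B_r}u_1$ for $|x|\ge r$. Hence $v(z)\le u_1(z)/2$, and
$$u(z)\ge\frac12\,u_1(z)\ge c\,u_1(re)=c\,r\,m(r).$$
The function $u$ is positive and harmonic in $H\setminus\ol B_r$. By Harnack's inequality, $u\ge c\,r\,m(r)$ on the set $\{2r\le|x|\le3r,\ x_3\ge r/2\}$. If $|x|=2r$ and $0<x_3<r/2$, we apply \eqref{eq:harnack} in the ball $B((x',r/2),r/2)$. Together these give
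$$u\ge c\,m(r)\,x_3\ge c\,m(r)\,u_2\qquad\mbox{on }H\cap\p B_{2r}.$$
Since $u_2=0$ on $K_2\cup\Pi$, the inequality $u\ge c\,m(r)u_2$ extends to $H\cap B_{2r}$. Thus
\begin{equation}\label{eq:low}
\gamma\ge c\,m(r)\,\gamma_2.
\end{equation}
By \eqref{eq:sup}, $r\,m(r)\ge c\,h\,m(h)$, and \eqref{eq:C1} follows.

We turn to Case (C). Scale so that $h=1$, and put
$$L=\log(1/w),\qquad s=w^{1/4},\qquad M=m(1)=u_1(e).$$
In view of \eqref{eq:C1}, we may assume that $w\le1/256$. We use the barriers
$$\Lambda_j(x)=\int_{-2}^1\frac{(1-\lambda)^j\,d\lambda}{(|x-\lambda e|^2+w^2)^{1/2}},\qquad j=0,1.$$
They are positive, bounded and superharmonic in $\RR^3$, and they have the following properties.
\begin{itemize}
\item[(a)] On $K_2\cup J$ we have $\Lambda_j\ge(1-x_3)^jL$. Indeed, restrict the integral to $x_3-1\le\lambda\le x_3$, and use $\int_0^1(2w^2+\lambda^2)^{-1/2}d\lambda\ge L$.
\item[(b)] On $\Pi$ we have $\Lambda_0\le2\Lambda_1$. Indeed, the interval $[-2,0]$ carries at least half of $\Lambda_0$ there.
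\item[(c)] On $\ol B(e,s)$ we have $\Lambda_1\le C$. Indeed, $1-\lambda\le|x-\lambda e|+s$ there, so $\Lambda_1\le3+s\Lambda_0\le3+CsL$.
\item[(d)] We have $\Lambda_0((1+s)e)\le\log(4/s)\le L/2$.
\end{itemize}

By \eqref{eq:sup}, $u_1\le Cu_1(2e)\le CM$ on $\ol B_2$. So (a) and the maximum principle give
$$v\le CM\Lambda_0/L,\qquad x_3-u_2\le\Lambda_0/L\qquad\mbox{in }\ol H.$$
The second inequality and (d) show that $u_2((1+s)e)\ge1/2$.

Now consider \eqref{eq:split}. We have $\Phi(e)=0$, and $|\Phi|\le CM$ on $\ol H\cap\ol B_2$. By the interior gradient estimate in $B(e,1/2)$, it follows that $|\Phi(x)|\le CM|x-e|$ on $\ol H\cap\ol B_2$. In particular $|W|\le CM(w+1-x_3)$ on $K_2$. On $\Pi$ we have $|W|=v\le CM\Lambda_1/L$ by (b). Hence, by (a) and the maximum principle,
$$|W|\le CM\,(w+\Lambda_1/L)\qquad\mbox{in }\ol H.$$
By (c), we obtain
$$|u-Mu_2|\le CM(s+w+1/L)\le CM/L\qquad\mbox{on }\ol B(e,s).$$
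The first inequality in \eqref{eq:bhp} gives $|Q(t)-M|\le CM/L$ for $1<t\le1+s/2$. This proves \eqref{eq:C2}.\qed

\subsection{Proof of Theorem \ref{thm:D}}

By odd reflection, $u_1|_H$ extends to a harmonic function in $B_{2R}$. Hence $\gamma_1<\infty$, and the upper bound is Theorem \ref{thm:B} with $w=R$. For the lower bound we may assume that $h\le R/2$. Take $M=\gamma_1$ in \eqref{eq:split}.

By \eqref{eq:sup}, the extension is bounded by $C\gamma_1R$. Its quotient by $x_3$ is smooth, axially symmetric and even in $x_3$. At the origin this quotient has the value $\gamma_1$ and zero gradient. Interior estimates therefore give
$$|\Phi(x)|\le C\gamma_1x_3\,\frac{|x|^2}{R^2}\qquad\mbox{on }\ol H\cap\ol B_R.$$
By the maximum principle, $0\le v\le\max_{K_2}u_1\le C\gamma_1h$. Also $0\le x_3-u_2\le h$, so $|W|\le C\gamma_1h$ in $\ol H$. Moreover $W=0$ on $\Pi\cap\ol B_R$. Consequently $|W|\le C\gamma_1h|x|^2/R^2$ on the boundary of $(H\cap B_R)\setminus K_2$.

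The harmonic polynomial
$$\psi(x)=\frac{|x'|^2-2x_3^2+3Rx_3}{R^2}$$
is at least $|x|^2/R^2$ on $\ol H\cap\ol B_R$. Hence $|W|\le C\gamma_1h\psi$ on this set. On $\ol B(he,h)$ we have $\psi\le Ch/R$, and so $|u-\gamma_1u_2|\le C\gamma_1h^2/R$ there. Finally, \eqref{eq:bhp} with $s=h$ gives $|Q(t)-\gamma_1|\le C\gamma_1h/R$.\qed

\subsection{Proof of Theorem \ref{thm:N}}

We first estimate $\delta$ at a rounded apex, independently of the rest of the base.

\begin{lem}\label{lem:round}
Suppose that $F\supset\ol B(-Re,R)$.
\begin{itemize}
\item[(i)] We have $\gamma_1\le Cm(R)<\infty$, and $\delta(s)\le Cs/R$ for all $s>0$.
\item[(ii)] If moreover $F\subset\ol B(-Re,R)\cup\{x_3\le-R\}$, then $\delta(s)\ge cs/R$ for $0<s\le R$.
\end{itemize}
\end{lem}

\pf Scale so that $R=1$. By \eqref{eq:sup}, $u_1\le Cm(1)$ on $\ol B_3$. The function $u_1$ is subharmonic and vanishes on $\p B(-e,1)$. Hence
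$$u_1(x)\le Cm(1)\bigl(1-|x+e|^{-1}\bigr),\qquad1\le|x+e|\le2.$$
On the axis this gives $\gamma_1\le Cm(1)$. On $\Pi$ it gives $u_1(y)\le C\gamma_1|y|^2$ for $|y|\le1$. By \eqref{eq:delta} and $\mu(\Pi)\le\gamma_1$,
$$\delta(s)\le C\int_0^1\frac{s^2}{s^2+\rho^2}\,d\rho+\frac{3s^2}{2(s^2+1)}\le Cs.$$
This proves (i).

For (ii), let $y\in\Pi$ with $0<|y|\le1/2$, and put
$$p=-e+\frac32\,\frac{y+e}{|y+e|}.$$
Then $p_3>1/3$ and $|p|\le1$. By Harnack's inequality and (i), $u_1(p)\ge c\,u_1(e)\ge c\gamma_1$. The ball $B(p,1/2)$ does not meet $F$. It contains $y$, at distance $|y+e|-1\ge|y|^2/3$ from its boundary. So \eqref{eq:harnack} gives $u_1(y)\ge c\gamma_1|y|^2$. By \eqref{eq:delta},
$$\gamma_1\delta(s)\ge\frac12\,\mu(\{|y|\le s/2\})\ge c\gamma_1s,\qquad0<s\le1.$$
This proves (ii).\qed

To prove the theorem, put
$$\theta_j=\frac{\gamma(E_{j+1})}{\gamma(E_j)\,g_{j+1}},\qquad\epsilon_j=\frac{r_{j+1}}{R_j}\le1.$$
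Then $\gamma(E_N)/(g_1\cdots g_N)=\theta_1\cdots\theta_{N-1}$. We apply the two-stage results with base $E_j$. Theorem \ref{thm:B} and Lemma \ref{lem:round}(i) give $1-C\epsilon_j\le\theta_j\le1$. Since $m(r_{j+1})\ge m(R_j)\ge c\,\gamma(E_j)$, \eqref{eq:low} also gives $\theta_j\ge c$. The two lower bounds together imply $\theta_j\ge\exp(-C\epsilon_j)$ with a larger absolute constant. Multiplying over $j$ proves the first assertion.

In the tower of balls, the crown is the upper half of the new ball and the joint is its lower half. This is Case (B) with $h=w=r=R_{j+1}$, and every $g_j$ equals $3$. The base $E_j$ satisfies both hypotheses of Lemma \ref{lem:round} with $R=R_j$. By Theorem \ref{thm:B} and Lemma \ref{lem:round}(ii),
$$\theta_j\le1-\frac13\,\delta(R_{j+1})\le\exp(-c\,\epsilon_j).$$
Multiplying over $j$ proves the second assertion.\qed

\begin{thebibliography}{99}

\bibitem{AG} {\sc D. H. Armitage and S. J. Gardiner}, Classical Potential Theory, Springer, London, 2001.

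\bibitem{ADF} {\sc T. A. de Assis, F. F. Dall'Agnol and R. G. Forbes}, {\em Field emitter electrostatics: a review with special emphasis on modern high-precision finite-element modelling}, J. Phys.: Condens. Matter, 34 (2022), 493001; arXiv:2206.09296.

\bibitem{Be} {\sc M. Benedicks}, {\em Positive harmonic functions vanishing on the boundary of certain domains in $\RR^n$}, Ark. Mat., 18 (1980), pp.~53--72.

\bibitem{Bi} {\sc D. Biswas}, {\em The Schottky conjecture and beyond}, arXiv:1912.04074 (2019).

\bibitem{HJ} {\sc J. R. Harris and K. L. Jensen}, {\em Verifications of Schottky's conjecture}, J. Appl. Phys., 125 (2019), 215306.

\bibitem{LY} {\sc M. Lim and K. Yun}, {\em Strong influence of a small fiber on shear stress in fiber-reinforced composites}, arXiv:0810.4631 (2008).

\bibitem{M} {\sc E. Marcelino}, {\em Analytical proof of Schottky conjecture for multi-stage field emitters}, arXiv:1906.10279 (2019).

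\bibitem{MAC} {\sc E. Marcelino, T. A. de Assis and C. M. C. de Castilho}, {\em Unexpected validity of Schottky's conjecture for two-stage field emitters: a response via Schwarz--Christoffel transformation}, arXiv:1704.04284 (2017).

\bibitem{MNP} {\sc V. Maz'ya, S. Nazarov and B. Plamenevskij}, Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains, Vol.~I, Birkh\"auser, Basel, 2000.

\bibitem{MLB1} {\sc R. Miller, Y. Y. Lau and J. H. Booske}, {\em Electric field distribution on knife-edge field emitters}, Appl. Phys. Lett., 91 (2007), 074105.

\bibitem{MLB2} {\sc R. Miller, Y. Y. Lau and J. H. Booske}, {\em Schottky's conjecture on multiplication of field enhancement factors}, J. Appl. Phys., 106 (2009), 104903.

\bibitem{S} {\sc W. Schottky}, {\em \"Uber kalte und warme Elektronenentladungen}, Z. Phys., 14 (1923), pp.~63--106.

\end{thebibliography}
\end{document}
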